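# The exact kernelization exponent of Edge Dominating Set under modulators to small components

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Edge Dominating Set (EDS) asks whether a graph $G$ has at most $k$ edges whose endpoints cover all edges. Let $\mathrm{eds}(G)$ be the optimum. For a finite family $\mathcal H$ of connected graphs, $\mathrm{EDS}_{\mathcal H}$ is the version in which we are also given a set $X$ such that every component of $G-X$ is isomorphic to a member of $\mathcal H$. The parameter is $s=|X|$.

The *kernel exponent* is the infimum of all $\gamma$ for which a kernel of size $O(s^\gamma)$ exists. All lower bounds assume $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$ and hold for every $\varepsilon>0$.

**Previous results.** Hols and Kratsch [HK] characterized the families that admit a polynomial kernel; we call them *tame*. For a tame family they define an integer $d\ge2$, give a kernel with $O(s^d)$ vertices and $O(s^{d+1})$ edges, and exclude size $O(s^{d-\varepsilon})$. So the exponent lies in $[d,d+1]$. They ask to close this gap, and consider an improved upper bound more likely.

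For the parameter $k$, the best kernels have $O(k^2)$ vertices and $O(k^3)$ edges [XKP, Ha], while size $O(k^{2-\varepsilon})$ is excluded [DM, HK]. I know of no later improvement of any of these exponents.

**New results.** We determine the exponent for every tame family.

**Theorem 1.** For every finite tame family $\mathcal H$ there is $\ell\in\{1,2,\dots,\infty\}$, computable from $\mathcal H$, such that the kernel exponent of $\mathrm{EDS}_{\mathcal H}$ is exactly $d+1/\ell$. More precisely:

1. If $\ell<\infty$, there is a kernel with $O(s^d)$ vertices and $O(s^{d+1/\ell})$ edges, and no compression of size $O(s^{d+1/\ell-\varepsilon})$.
2. If $\ell=\infty$, then for every $\varepsilon>0$ there is a kernel with $O(s^d)$ vertices and $O(s^{d+\varepsilon})$ edges.

**Theorem 2.** Every pair $(d,\ell)$ with $d\ge3$ and $\ell\in\{1,2,\dots,\infty\}$ occurs for a family consisting of one graph.

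So neither bound of [HK] is tight in general, and the exponent need not be an integer. We also settle the standard parameter.

**Theorem 3.** EDS has no compression of size $O(k^{3-\varepsilon})$, whether $k$ is the solution size or the size of a given vertex cover.

Fractional kernel exponents were previously obtained for constraint satisfaction problems [BGJLW]. Our kernel uses a form of the expansion lemma [Th]. Section 6 builds on Behrend's idea of fixing a quadratic invariant [Be], in the spirit of [AMS, GJ]. Dell and van Melkebeek [DM] introduced such constructions into kernel lower bounds.

## 2. Preliminaries

We use a standard reformulation. A *solution* is a vertex cover $Z$ together with a matching $M$ in $G[Z]$. Its *parts* are the edges of $M$ and the unmatched vertices of $Z$. Its *cost* is the number of parts.

An edge dominating set $F$ gives a solution of cost at most $|F|$: take $Z=V(F)$ and a maximal matching inside $F$. Conversely, add to $M$ one edge at each unmatched non-isolated vertex of $Z$. So the minimum cost is $\mathrm{eds}(G)$.

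Call the vertices of a connected graph $H$ *ports*. For $T,B\subseteq V(H)$, let $f_T(B)$ be the minimum cost of a solution of $H$ with $T\cup B\subseteq Z$ and $B$ unmatched, minus $\mathrm{eds}(H)$. Adding a port to $T$ or $B$ increases $f_T(B)$ by $0$ or $1$. Write
$$\mathrm{cost}(B)=f_\emptyset(B)=|B|+\mathrm{eds}(H-B)-\mathrm{eds}(H).$$

In a graph with modulator $X$, we subtract $\mathrm{eds}(c)$ from the cost for each component $c$ of $G-X$. A matching edge between $X$ and $c$ is charged to $c$. If $B$ is the set of ports of $c$ matched into $X$, and $T$ is the set of ports adjacent to $X\setminus Z$, then the least possible cost of $c$ is $f_T(B)$.

The following notions are from [HK].

- A port $v$ is *extendable* if $\mathrm{cost}(\{v\})=0$.
- A set $W$ of extendable ports is *free* if, for every $v\in W$ and every minimum edge dominating set $F$ of $H$, some minimum edge dominating set of $H-v$ covers $V(F)\setminus W$. From now on $W$ is the unique largest free set, and $A=N(W)$.
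- $U$ is the set of ports covered by no minimum edge dominating set.
- A nonempty $B\subseteq V(H)\setminus W$ is *strongly beneficial* if $\mathrm{eds}(H-B)<\mathrm{eds}(H-B')$ for all $B'\subsetneq B$, and every cover of $B$ by proper subsets has total cost greater than $\mathrm{cost}(B)$.

The graph $H$ is *tame* if all extendable ports lie in $W$, $V(H)=W\cup A\cup U$, and every strongly beneficial $B$ satisfies $B\subseteq A$ and $f_A(B)=\mathrm{cost}(B)$. A family is tame if all its members are. Its number $d$ is the largest size of a strongly beneficial set in a member, or $2$ if there is none.

For tame $H$, the sets $W,A,U$ partition $V(H)$, and:

**(T1)** $f_A(\emptyset)=0$, and $f_A(\{w\})=0$ for $w\in W$.

**(T2)** $\mathrm{cost}(\{p\})=1$ for $p\in A\cup U$, and $f_{\{u\}}(\emptyset)=1$ for $u\in U$.

**(T3)** Every $B\subseteq V(H)$ has a partition into sets $B_i$ with $\sum_i f_A(B_i)\le\mathrm{cost}(B)$.

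Property (T1) follows from freeness and item 6 of the proposition in [HK, Section 4], which gives a minimum edge dominating set covering $A$. Property (T2) follows from the definitions. For (T3), item 14 of that proposition partitions $B\setminus W$, without increasing total cost, into strongly beneficial sets and sets whose cost equals their size. Split $B\cap W$ into singletons.

## 3. Patterns and the number $\ell$

Here is the idea. Regard the vertices of $X$ that are matched into components as jobs, and suppose $x\in X$ is adjacent to $s^{d-1}D$ components. After some trimming, a set of at most $d-2$ jobs always has an idle alternative host among them. A set of $d-1$ jobs has only $D$ alternative hosts, and all may be busy. An edge at $x$ can therefore matter only because of a $D$-ary tree of busy hosts. A tree of height $\ell$ needs about $D^\ell$ jobs, and there are only $s$.

Fix a tame $H$ and $d\ge2$, and let $h=|V(H)|$. In all statements about patterns, assume $U=\emptyset$ if $d=2$.

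A *pattern* consists of a port $b$, a *mode* (match or cover), and a finite rooted tree with the following data.

- Each node $\tau$ has port sets $S_\tau,T_\tau$. It *owns* one *job* with port $p$ for each $p\in S_\tau$. Its *bag* consists of its own jobs and those it inherits. The root inherits nothing, and $b\notin S_{\rm root}$.
- A *piece* of $\tau$ is a $(d-1)$-subset of its bag containing an own job. Each piece is either declared *open*, or is the set inherited by exactly one child of $\tau$.
- If $d\ge3$, then $T_\tau\subseteq A$ and there are no other children.
- If $d=2$, then $\tau$ also has a set $L_\tau\subseteq T_\tau\cap W$, which is empty at the root. For each $w\in(T_\tau\cap W)\setminus L_\tau$ it has one further child $\sigma$, the *holder* of $w$, which inherits nothing and has $w\in L_\sigma$. All non-root nodes must be *stable*, as defined below.
- In cover mode, $b\in A$, $b\notin T_{\rm root}$, and $b\in T_\tau$ for all other nodes.

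The *height* is the largest depth of a node, with the root at depth $0$. There are finitely many patterns of each height. A *branch* is the subtree at a non-root node.

A *blow-up* is obtained by working downwards and replacing each child branch of each node by finitely many copies, possibly none. The copies share their inherited jobs and have new own jobs.

There is one additional job $x$ with port $b$, the *apex*. An *assignment* in a blow-up treats each job in one of three ways.

1. It puts the job on a node whose bag contains it. The apex may go on any node. Jobs on one node must have distinct ports. A copy of $\tau$ whose jobs have port set $B$ costs $f_{T_\tau}(B)$.
2. It puts the job in a *batch*. This is a set of jobs with distinct ports whose non-apex members either form an open piece, or number at most $d-2$ and lie in a common bag. A batch with port set $B$ costs $\mathrm{cost}(B)$.
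3. It leaves the job alone, at cost $1$.

In match mode the apex must be assigned; in cover mode it may be omitted.

The *canonical* assignment puts every job on its owner. It puts the apex on the root in match mode, and omits it in cover mode.

In match mode, an assignment is *evasive* if the apex is not on the root. In cover mode, the evasive assignments are those that include the apex, and those that omit it but charge the root using $T_{\rm root}\cup\{b\}$.

A pattern is **critical** if, in every blow-up, no assignment is cheaper than the canonical one and every evasive assignment is more expensive.

**Stability** (only for $d=2$). The *working part* of $\tau$ is its branch with the inherited job and all holder branches below $\tau$ deleted. The node $\tau$ is *stable* if every nonempty $L'\subseteq L_\tau$ contains a port $w$ with the following property:

> In every blow-up of the working part, every assignment without apex that also puts a new job on port $w$ of the top node, and charges that node using $T_\tau\setminus L'$, costs more than the original canonical assignment.

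Putting a new job on a port costs at most $1$, since a previous occupant can be left alone. Hence stability implies:

**(S)** If $L_\tau\ne\emptyset$, no assignment without apex in a blow-up of the working part is cheaper than the canonical one, even when the top node is charged using $T_\tau\setminus L_\tau$.

**Definition of $\ell(\mathcal H)$.** If $d=2$ and some member has $U\neq\emptyset$, put $\ell=1$. Otherwise, $\ell$ is the least positive integer such that some member has a critical pattern of height at most $\ell$. Put $\ell=\infty$ if there is none.

**Lemma 4.** $\ell(\mathcal H)$ is computable.

*Proof.* Fix $H$, $b$ and the mode. Consider a branch with inherited set $R$, and let $J\subseteq R\cup\{x\}$. Its *price* $p(J)$ is the infimum of cost minus canonical cost, over finite collections of blow-ups of the branch sharing $R$, and over assignments of $J$ and all own jobs.

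If $p(\emptyset)<0$, the branch occurs in no critical pattern, and we discard it. Otherwise $0\le p(J)\le|J|$, since removing jobs never increases cost. So there are finitely many *signatures*, consisting of the ports of $R$, the function $p$, and (for $d=2$) the top set $L$.

Given a top node and the signatures of its children, the least relative cost of one copy is a finite minimum. One distributes the relevant jobs among the top node, batches, single jobs and child branches, charging the children their prices. For several copies, one also minimizes over partitions of $J$. The same finite calculation decides whether $p(\emptyset)<0$, whether a node is stable, and whether a root is critical.

Thus the signatures available with at most $j+1$ levels are computable from those available with at most $j$ levels. This increasing sequence of subsets of a finite set stabilizes. ∎

## 4. The kernel

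**Lemma 5 (trimming).** Suppose each of finitely many *requests* $R$ has a positive integer weight and is *served* by some members of a finite set. In time polynomial in the input and the total weight, one can delete at most total-weight many members so that the following holds. The requests that are still served have pairwise disjoint *private sets* $P(R)$ of remaining members serving them, with $|P(R)|$ equal to the weight of $R$.

*Proof.* While the weighted Hall condition fails for a family of still-served requests, delete all members serving that family. They are fewer than its weight, and its requests are never served again. Then apply Hall's theorem. ∎

**Proposition 6.** Let $\ell\ge1$ be an integer, and suppose $H$ has no critical pattern of height less than $\ell$. There is a constant $C$ with the following property. If $x\in X$ is adjacent to port $b$ of more than $Cs^{d-1+1/\ell}$ copies of $H$ in $G-X$, then one can find in polynomial time one of these edges $e$ with $\mathrm{eds}(G-e)=\mathrm{eds}(G)$.

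*Proof.* **Constants.** A failure of criticality or stability is witnessed by finitely many assignments in finite blow-ups. A witness extends canonically to any larger blow-up. Choose $K_0$ so that, for height less than $\ell$, all failures are witnessed in the blow-up that uses $K_0$ copies everywhere. Choose $K$ larger than the total number of nodes and jobs in any such blow-up. Let $D=\lceil C_1s^{1/\ell}\rceil$, where $C_1$ is a sufficiently large constant.

**The rule.** An *incidence* of a component $c$ is a pair $(y,p)$ such that $y\in X$ is adjacent to port $p$ of $c$. A request is a set of at most $d-1$ pairs from $X\times V(H)$. It is served by the components having all these incidences.

Give requests of size $d-1$ weight $D$. Give smaller requests, including the empty one, weight $(h+2)s+K+1$. The total weight is $O(s^{d-1}D)$. Apply Lemma 5 to the given components. For large $C$, a nonempty family $\mathcal C$ survives. Choose any $c_0\in\mathcal C$, and let $e$ join $x$ to its port $b$.

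Suppose $\mathrm{eds}(G-e)\ne\mathrm{eds}(G)$. Let $G^*$ be the one of these two graphs with smaller optimum. Take an optimal solution $(Z,M)$ of $G^*$ maximizing $|Z\cap X|$. There are two cases:

- $G^*=G$ and $e\in M$ (match mode);
- $G^*=G-e$ and neither end of $e$ lies in $Z$ (cover mode).

For $c\in\mathcal C$, let $S(c)$ be its ports matched into $X$, and $O(c)$ the corresponding incidences. Let $T(c)$ be its ports adjacent in $G^*$ to $X\setminus Z$. An incidence $(y,w)$ with $y\notin Z$ and $w\in W$ is a *guard*.

**Fresh components.** Call $c\ne c_0$ *fresh* if $S(c)=\emptyset$ and $T(c)\subseteq A$. We claim that at most $(h+2)s$ members of $\mathcal C\setminus\{c_0\}$ are not fresh.

At most $s$ have $S(c)\ne\emptyset$. At most $s$ have $T(c)\cap U\ne\emptyset$, because each of these costs at least $1$, while putting all of $X$ in $Z$ gives total cost at most $s$.

Apply Lemma 5 to the remaining non-fresh components, with the guards as requests of weight $1$. Suppose some survive. For each vertex $y$ in a guard of a survivor, choose one such guard $(y,w)$, add $y$ to $Z$, and match it to port $w$ of the private survivor. By (T1), these components still cost $0$. This contradicts the maximality of $Z\cap X$. So there are at most $hs$ such components, proving the claim.

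Every served request of size at most $d-2$ therefore has $K$ fresh private components. In particular:

- if $d\ge3$, then $T(c)\subseteq A$ for all $c\in\mathcal C$, since every incidence also occurs at a fresh component;
- in cover mode $b\in A$, since a fresh component exists.

**Types.** For each served request $R$ of size $d-1$, remove from $P(R)$ the component $c_0$ and all $c$ with $O(c)\cap R\ne\emptyset$. This removes at most $d$ members. Let $\mathcal P$ be the union of these private sets, and let $R(c)$ be the request to which $c\in\mathcal P$ belongs.

We build sets $\mathcal G_0\subseteq\dots\subseteq\mathcal G_{\ell-1}\subseteq\mathcal P$. Each member of $\mathcal G_j$ gets a *type*, which is either "open" or a branch with at most $j$ levels. The set $\mathcal G_0$ consists of the fresh members, with type "open".

At stage $j$, call a served request $R$ of size $d-1$ *ready* if $K$ members of $P(R)\cap\mathcal G_j$ have the same type, up to isomorphism fixing $R$. Let $n_j$ count those that are not ready, and put $r_j=|\mathcal P\setminus\mathcal G_j|$. There are boundedly many types, so for large $C_1$,
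$$n_j\le 2r_j/D.\tag{1}$$

A component $c\in\mathcal P\setminus\mathcal G_j$ is a *candidate* if every $(d-1)$-subset of $R(c)\cup O(c)$ that meets $O(c)$ is ready. Its type has top sets $S(c),T(c)$, inherited jobs $R(c)$ and own jobs $O(c)$. Each piece is declared open or given a child branch, according to a type that makes it ready.

The sets $O(c)$ are disjoint, so at most $(d-1)n_j$ members of $\mathcal P\setminus\mathcal G_j$ are not candidates. If $d\ge3$, obtain $\mathcal G_{j+1}$ by admitting all candidates.

**Admission when $d=2$.** Let $\Lambda_j=W\cap\bigcup_{c\in\mathcal G_j}T(c)$. A guard $(y,w)$ with $w\notin\Lambda_j$ is not ready, because none of its private components lies in $\mathcal G_j$.

Give a candidate's top node the set $L=(T(c)\cap W)\setminus\Lambda_j$. For $w\in T(c)\cap\Lambda_j$, take as holder the type, without its inherited job, of an earliest admitted component $c'$ with $w\in T(c')$. That type has $w$ in its set $L$. Admit the candidate if its top node is stable and its type is shared by at least $K$ candidates.

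We claim that an unstable type has at most $n_j$ candidates. Let $L'$ witness instability. Apply Lemma 5 to the candidates of this type, with their guards at ports of $L'$ as requests of weight $1$. There are at most $n_j$ requests.

Suppose some candidates survive. For each $y$ in such a guard of a survivor, choose one such guard $(y,w)$ and its private survivor $c_y$. Add all these vertices $y$ to $Z$. Now $c_y$ need only cover $T(c_y)\setminus L'$.

Embed the $K_0$-fold blow-up of the working part below $c_y$. Use private components of the pieces, both for children and for the batches at open pieces. These embeddings are disjoint. Indeed, each component is private to one incidence, and that incidence lies in $O(c)$ for at most one parent $c$. Moreover, all components below the $c_y$ lie in $\mathcal G_j$, whereas the $c_y$ do not.

Carry out in each embedding the assignment witnessing instability for $w$, with $y$ as the new job. The batches are singletons, and by (T3) fresh components host them at no extra cost. We have enlarged $Z\cap X$ without increasing the cost, a contradiction. This proves the claim.

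**All requests become ready.** For every $d$ we have shown $r_{j+1}\le C_2(n_j+1)$, where $C_2$ does not depend on $C_1$. Together with (1) and $r_0\le(h+2)s$, this gives
$$n_{\ell-1}=O(s/D^\ell+1/D)<1$$
for large $C_1$.

We can therefore form a pattern of height less than $\ell$ with root sets $S(c_0)\setminus\{b\}$ and $T(c_0)$, choosing its branches as for a candidate. When $d=2$, all guards of $c_0$ are ready, so $T(c_0)\cap W\subseteq\Lambda_{\ell-1}$ and the holders exist.

**The contradiction.** Embed the $K_0$-fold blow-up of this pattern greedily into distinct components, with root $c_0$. There are $K$ choices at each step. Its jobs become distinct vertices of $X$, and the canonical assignment agrees with $(Z,M)$.

Every assignment in this blow-up can be carried out in the graph at no greater cost. Split each batch using (T3), and put the resulting sets on distinct fresh components. There are $K$ fresh components serving the relevant small set or open piece, and all of them are adjacent to $x$ at $b$.

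The pattern is not critical. So either a non-evasive assignment improves on $(Z,M)$ in $G^*$, or an evasive assignment gives a solution of the other graph of no greater cost. Both are impossible. ∎

## 5. Memories and the cubic lower bound

A *memory of rate $\gamma$* for $H$ consists, for some fixed $a\ge1$ and every large integer $q$, of:

- a set $Y$ of at most $q^a\,\mathrm{polylog}\,q$ *terminals*, some of them *mandatory*;
- a set $\mathcal A\subseteq\{0,1\}^{O(\log q)}$ of $\Omega(q^{a\gamma})$ *addresses*, each of which declares every terminal *on* or *off*;
- circuits of size $\mathrm{polylog}\,q$ that recognize $\mathcal A$ and compute each terminal's status from the address;
- a number $\theta$, and for every $\mathcal D\subseteq\mathcal A$ a graph $G_{\mathcal D}$ in which all components of $G_{\mathcal D}-Y$ are copies of $H$.

All of these must be constructible in time polynomial in $q$. At address $\alpha$, delete the off terminals and consider solutions whose set $Z$ contains all remaining mandatory terminals. We require that their minimum cost equals $\theta$ if $\alpha\in\mathcal D$, and exceeds $\theta$ otherwise.

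**Lemma 7.** If $H\in\mathcal H$ has a memory of rate $\gamma$, then $\mathrm{EDS}_{\mathcal H}$ has no compression of size $O(s^{\gamma-\varepsilon})$.

*Proof.* By [BJK, Theorem 3.8], it suffices to express, in polynomial time, the OR of $t$ instances of Multicolored Clique by one instance with $s\le t^{1/\gamma+o(1)}\mathrm{poly}(n)$. We may assume that the instances have the same $n$ vertices and color classes.

Choose $q=O(t^{1/(a\gamma)})$ with $|\mathcal A|>t$, and reserve an address $\alpha_0$. Index the instances by the other addresses, repeating some if necessary. For each vertex pair $uv$, take a separate memory. Its set $\mathcal D$ consists of $\alpha_0$ and the addresses of the instances containing the edge $uv$.

A *witness string* encodes an address $\alpha\ne\alpha_0$ and one vertex from each color class. Invalid strings are decoded as a fixed valid one. The memory for $uv$ receives address $\alpha$ if both vertices are chosen, and $\alpha_0$ otherwise. Some instance is positive exactly when some witness gives every memory cost $\theta$.

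For each terminal $y$, take a separate circuit that computes from the witness a variable $o_y$, meaning "$y$ is on". Encode its gates by clauses in the usual way. Different circuits share only the witness variables. Add both unit clauses $(o_y)$ and $(\neg o_y)$. Then add the following to the union of the memories.

- For a variable $v$ with $n_v$ occurrences, add a *switch* $K_{n_v,n_v}$ whose sides represent $v$ and $\neg v$.
- For each clause, add a vertex adjacent to the entire sides of its literals.
- Join each terminal $y$ to the vertex of the clause $(o_y)$.
- Attach a pendant vertex to each clause vertex and each mandatory terminal.

Let $X$ consist of everything outside the copies of $H$. It has the required size. With $N_Y$ the total number of terminals, the budget, in the normalization of Section 2, is
$$\sum_v n_v+N_Y+\binom n2\theta.$$

Given a good witness, evaluate all circuits correctly. Put the true sides and the clause vertices in $Z$, and match the satisfied clauses into true sides. Exactly one unit clause per terminal remains. Put each off terminal $y$ in $Z$ and match it to the unsatisfied clause $(o_y)$. Optimal solutions of the memories complete a solution within budget.

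Conversely, take a solution within budget. Because of the pendant vertices, we may assume that $Z$ contains all clause vertices and mandatory terminals. Each switch has a side contained in $Z$; declare one such side true.

The true-side vertices and the unsatisfied clause vertices form an independent set, so they lie in distinct parts. The only memory vertices these parts can contain are terminals with $o_y$ false. If $o_y$ is wrong for the chosen witness, then a gate clause in the circuit of $y$ is unsatisfied. That clause pays for adding $y$ as a singleton part if $y$ should be on. If $y$ should be off, we just delete it.

We obtain solutions of all memories at their correct addresses, with total cost at most $\binom n2\theta$. So each has cost $\theta$. ∎

**Lemma 8.** A tame graph with a port $u\in U$ has a memory of rate $3$.

*Proof.* Take copies $H_{ij}$ for $i,j\in[q]$, and terminals $g_i,y_j,x_r$ for $i,j,r\in[q]$. The $y_j$ and $x_r$ are mandatory. Join the port $u_{ij}$ of $H_{ij}$ to $g_i$, to $y_j$, and to those $x_r$ with $(i,j,r)\in\mathcal D$.

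At address $(i,j,r)$, the on terminals are $g_i$, $x_r$, and all $y_{j'}$ with $j'\ne j$. Put $\theta=q$.

By (T2), each of the $q$ mandatory terminals accounts for one unit of cost, whether it is matched or not. A solution of cost $q$ therefore omits $g_i$, and so contains every $u_{ij'}$. By (T2) again, each of these ports must be matched to a mandatory terminal. For $u_{ij}$ this terminal can only be $x_r$, so $(i,j,r)\in\mathcal D$.

Conversely, if that edge exists, match $u_{ij}$ to $x_r$ and every other $u_{ij'}$ to $y_{j'}$. This has cost $q$. ∎

*Proof of Theorem 3.* Apply Lemmas 7 and 8 to $H=K_1$. In the composed instance, $X$ is a vertex cover and the budget is $O(|X|)$. ∎

## 6. A dense system of induced trees

To store data with a critical pattern, we pack many blow-ups onto few terminals without creating new ways to assign jobs.

Fix $d\ge2$ and an integer $\ell\ge1$, and put $N=(d-1)\ell+1$. A *scheme* is a finite rooted tree of height at most $\ell$ in which every node owns at least $d$ *classes*. Bags and pieces are defined as for patterns. Each non-root node $\sigma$ inherits a piece $R_\sigma$ of its parent, and siblings inherit different pieces.

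Let $\pi(\tau)$ be the set of non-root nodes on the path from the root to $\tau$. For a class $\kappa$ owned by $\tau$, put $\pi(\kappa)=\pi(\tau)$.

**Lemma 9.** There are rational $\ell$-dimensional subspaces $E_\kappa\subseteq\mathbb R^N$, rational vectors $u_\sigma$ for non-root nodes $\sigma$, and rational vectors $\lambda_{\kappa,\sigma}\in E_\kappa$ for $\sigma\in\pi(\kappa)$, such that:

(a) Any $d-1$ subspaces of a bag span a hyperplane, and any $d$ span $\mathbb R^N$. The vector $u_\sigma$ is normal to the hyperplane of $R_\sigma$.

(b) For $\sigma,\rho\in\pi(\kappa)$, the product $\lambda_{\kappa,\sigma}\cdot u_\rho$ is $1$ if $\sigma=\rho$, and $0$ otherwise.

(c) If $\sigma\in\pi(\kappa)$ and $\sigma'\in\pi(\kappa')$ are distinct siblings, then $(\lambda_{\kappa,\sigma}\cdot u_{\sigma'})(\lambda_{\kappa',\sigma'}\cdot u_\sigma)>1$.

(d) If $\sigma$ is a child of $\tau$, and $\kappa$ is in the bag of $\tau$ but not in $R_\sigma$, then some $\nu\in E_\kappa$ is orthogonal to all $u_\rho$ with $\rho\in\pi(\tau)$, but not to $u_\sigma$.

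*Proof.* Work downwards. With each $u_\sigma$ we choose an open set $O_\sigma$ that will contain all $\lambda_{\kappa,\sigma}$.

On reaching $\tau$, let $u_1,\dots,u_k$ and $O_1,\dots,O_k$ be the vectors and open sets on its path. We maintain that the inherited subspaces are independent, and that there are *dual vectors* $\lambda_i\in O_i$ with $\lambda_i\cdot u_j=\delta_{ij}$. The $\ell$-dimensional subspaces containing such dual vectors form a nonempty open subset of the Grassmannian. We choose all own subspaces of $\tau$ rationally within this set, which gives (b).

For each class $\kappa$ of the bag, we also choose a nonzero $\nu_\kappa\in E_\kappa$, orthogonal to $u_1,\dots,u_k$ if $k<\ell$. Start with the inherited classes, where any such choice will do. Then add the own classes one at a time, maintaining two conditions:

- any at most $d-1$ subspaces are independent;
- $\nu_\kappa$ lies outside the span of every piece not containing $\kappa$.

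For sets and pieces containing the new class, it suffices that the new subspace meet trivially finitely many subspaces of dimension at most $(d-2)\ell+1=N-\ell$. This holds generically.

It remains to choose the new $\nu_\kappa$ outside the span of each earlier piece $R$. Let $u_R$ be the normal of that span. If $k=\ell$, a generic choice works. If $k<\ell$, then $u_1,\dots,u_k,u_R$ are independent, because the dual vectors of an own class in $R$ are orthogonal to $u_R$. These $k+1\le\ell$ vectors define independent functionals on a generic new subspace. So a suitable $\nu_\kappa$ exists for all $R$ simultaneously.

Take normals $u_\sigma$ for the children of $\tau$. We now have (a) and (d).

Let $\bar u_\sigma$ be the orthogonal projection of $u_\sigma$ onto $\{u_1,\dots,u_k\}^\perp$. These projections are nonzero. They are pairwise non-parallel, by (d) applied to a class in $R_{\sigma'}\setminus R_\sigma$. Choose a rational $\phi\in\{u_1,\dots,u_k\}^\perp$ orthogonal to none of them, and rescale so that $\phi\cdot u_\sigma=1$. For large $t$, put
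$$\lambda_\sigma=\frac{t\phi-\bar u_\sigma}{t-|\bar u_\sigma|^2}.$$
Then $\lambda_\sigma\cdot u_\sigma=1$. For distinct siblings, $(\lambda_\sigma\cdot u_{\sigma'})(\lambda_{\sigma'}\cdot u_\sigma)>1$, because
$$(t-\bar u_\sigma\cdot\bar u_{\sigma'})^2-(t-|\bar u_\sigma|^2)(t-|\bar u_{\sigma'}|^2)=t|\bar u_\sigma-\bar u_{\sigma'}|^2+O(1)>0.$$
Choose neighborhoods $O_\sigma$ of the $\lambda_\sigma$ on which these inequalities persist. This gives (c).

Finally, $\lambda_\sigma$ and the dual vectors of an own class of $\tau$ in $R_\sigma$ together form dual vectors for the path to $\sigma$. So the induction continues. ∎

Fix an integer $m$. Let $\mathcal M$ be a largest set of matrices $c\in[q]^{m\times N}$ with the same Gram matrix $c^{\mathsf T}c$. By pigeonhole,
$$|\mathcal M|=\Omega(q^{mN-2N^2}).$$
The *key* of class $\kappa$ of a matrix $c$ is the pair $(\kappa,c|_{E_\kappa})$. Using an integer basis of each $E_\kappa$, we see that there are $O(q^{m\ell})$ keys.

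For $c\in\mathcal M$, define a labelled blow-up $\mathcal T(c)$ of the scheme. Its root has label $c$. A copy $v$ of $\tau$, with label $c_v$, has for each child $\sigma$ of $\tau$ one copy of $\sigma$ for every matrix in $\mathcal M\setminus\{c_v\}$ that shares the keys of $c_v$ in the classes $R_\sigma$. By (a), these labels have the form $c_v+zu_\sigma^{\mathsf T}$ with a *step* $z\ne0$.

The own keys and the bag of a node are the keys of its label in the corresponding classes. A key is *active* if it is owned by a node of $\mathcal T(c)$.

Suppose $v$ owns a key of class $\kappa$ and is reached by steps $z_\sigma$. By (b),
$$c_v\lambda_{\kappa,\sigma}=c\lambda_{\kappa,\sigma}+z_\sigma .\tag{2}$$
So an active key has a unique owner, and the bags containing it form a subtree. Equation (2) also lets us test activity, and find the owner's label, by circuits of size $\mathrm{polylog}\,q$.

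**Lemma 10.** For every $c^*\in\mathcal M$, the active keys of $c^*$ lie in one bag of $\mathcal T(c)$. Distinct nodes have distinct labels, and the active keys of a node's label are exactly its bag. Any other matrix has at most $d-1$ active keys. If it has $d-1$, they form a piece that has no child in the scheme.

*Proof.* If $c'$ and $c'+zu^{\mathsf T}$ have the same Gram matrix, with $u\ne0$, then expanding gives $c'^{\mathsf T}z=-\frac12|z|^2u$. Hence, if $\mu$ is orthogonal to all $u_\rho$ preceding $\sigma$ on a path, then
$$\langle c\mu,z_\sigma\rangle=-\tfrac12(\mu\cdot u_\sigma)|z_\sigma|^2.\tag{3}$$

Take two active keys of $c^*$, of classes $\kappa,\kappa'$. Let their owners $v,v'$ be copies of $\tau,\tau'$, reached by steps $z_\sigma$ and $z'_\sigma$. For $\lambda\in E_\kappa$ and $\mu\in E_{\kappa'}$,
$$\langle c_v\lambda,c_{v'}\mu\rangle=\langle c^*\lambda,c^*\mu\rangle=\langle c\lambda,c\mu\rangle.\tag{4}$$
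Suppose $\sigma\in\pi(\kappa)$ and $\sigma'\in\pi(\kappa')$ are equal or siblings. Taking $\lambda=\lambda_{\kappa,\sigma}$ and $\mu=\lambda_{\kappa',\sigma'}$ in (2)–(4) gives
$$2\langle z_\sigma,z'_{\sigma'}\rangle=(\mu\cdot u_\sigma)|z_\sigma|^2+(\lambda\cdot u_{\sigma'})|z'_{\sigma'}|^2.\tag{5}$$

For distinct siblings, (5) contradicts (c) and the Cauchy–Schwarz inequality. So we may assume that $\tau$ is equal to $\tau'$ or an ancestor of it. For $\sigma=\sigma'$, equation (5) says $z_\sigma=z'_\sigma$. Thus $v$ is equal to $v'$ or an ancestor of it.

Suppose $\kappa$ is not inherited all the way to $\tau'$, and let $\sigma$ be the first node that does not inherit it. Take $\nu$ from (d), so that $c_v\nu=c\nu$. Equation (4) with $\lambda=\nu$ and $\mu=\lambda_{\kappa',\sigma}$ gives $\langle c\nu,z'_\sigma\rangle=0$. By (3), $z'_\sigma=0$, a contradiction.

So any two active keys of $c^*$ share a bag. By the Helly property of subtrees, they all do.

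A node owns at least $d$ keys, and any other bag contains at most $d-1$ of them. So no bag contains another, which proves the statements about node labels. By (a), a matrix with $d$ keys from a bag equals that node's label. Finally, $d-1$ keys in a bag form a piece of the topmost node containing them. If this piece has a child in the scheme, then every matrix with these keys labels that node or one of its children. ∎

## 7. From a critical pattern to a memory

**Proposition 11.** If $H$ has a critical pattern of height at most $\ell$, where $\ell\ge1$, then it has memories of rates arbitrarily close to $d+1/\ell$.

*Proof.* Turn the pattern into a scheme whose classes include its jobs. For each holder, give its parent a new own class for the holder to inherit. Give each node $\tau$ a further $d$ own classes that are never inherited, and call one of them $a_\tau$.

The memory has one copy of $H$ for each matrix in $\mathcal M$. Its addresses are the pairs $(c,i)\in\mathcal M\times[q^{m\ell}]$. At such an address, activity refers to $\mathcal T(c)$. We identify the nodes of $\mathcal T(c)$ with their components, and call all other components *external*.

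A *group* is a set of $g$ non-mandatory terminals with identical neighborhoods, where $g$ is a large constant. No two terminals are adjacent. The terminals are as follows.

1. **Jobs.** Each key of a job class is a mandatory terminal. It is joined to that job's port in all components with this key. It is on when the key is active.
2. **Apices.** There is a terminal $x_i$ for each $i\in[q^{m\ell}]$, on at the addresses $(\cdot,i)$. In match mode it is mandatory, and is joined to port $b$ of component $c$ exactly when $(c,i)\in\mathcal D$. In cover mode it is not mandatory, and is joined there exactly when $(c,i)\notin\mathcal D$.
3. **$A$-groups.** Each key of class $a_\tau$ has a group joined to the ports $T_\tau\cap A$ of all components with this key. It is on when the key is active.
4. **$W$-groups** (only for $d=2$). Take a non-root $\sigma$, a port $w\in L_\sigma$, a key $y$ of the class inherited by $\sigma$, a position in the binary encoding of matrices, and a bit value. The corresponding group is joined to port $w$ of all components with key $y$ and this bit. It is on when $y$ is active and either $\sigma$ is the holder of $w$ or the owner of $y$ has the opposite bit.
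5. **Padding.** For non-root $\tau$, each key of class $a_\tau$ has $f_{T_\tau}(S_\tau)$ isolated mandatory terminals. They are on when the key is inactive.

There are $O(q^{m\ell}\log q)$ terminals, so the rate is $d+1/\ell-2N^2/(m\ell)$. The canonical cost of $\mathcal T(c)$ plus the cost of the padding does not depend on the address. Call it $\theta$.

Fix an address, and consider only on terminals. By Lemma 10, an $A$-group is adjacent to at most one node. All its external neighbors have their active keys in that node's bag.

The $W$-groups for $(\sigma,y)$ are adjacent only to the owner $v$ of $y$ and to the children of $v$ that are copies of $\sigma$. They reach all ports $L_\sigma$ of each such child, because its label differs from $c_v$ in some bit. At $v$ they reach exactly the port held by $\sigma$, if there is one.

So the ports of a copy of $\tau$ that are adjacent to groups are exactly $T_\tau$. If $(c,i)\in\mathcal D$, the canonical assignment therefore gives a solution of cost $\theta$. It leaves all groups outside $Z$, and covers $A$ in external components using (T1).

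For the lower bound, take an optimal solution with as few group vertices in $Z$ as possible. Each group lies inside $Z$ or is disjoint from it: if one member is outside $Z$, all its neighbors are in $Z$, and the other members can be removed. We show that no group lies in $Z$.

*Suppose an $A$-group lies in $Z$.* Call its node *exceptional*, together with those of its external neighbors that are matched to a job or the apex. There are at most $r=d+h+1$ exceptional components.

Remove the group from $Z$. Add its neighboring ports in the exceptional components, at cost at most $rh$. Reset its other neighboring components to solutions of cost $0$ covering $A$.

At least $g-rh$ group vertices were unmatched or matched into reset components. By (T2), a reset component that received any of them cost at least $1$, and it received at most $h$. We save at least $(g-rh)/h>rh$ for large $g$, a contradiction.

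*Suppose a $W$-group lies in $Z$.* Choose its pair $(\sigma,y)$ with the owner $v$ of $y$ as deep as possible. Let $L'$ be the set of ports of those groups for $(\sigma,y)$ that lie in $Z$. Take $w\in L'$ from the stability of $\sigma$.

For each child of $v$ that is a copy of $\sigma$, consider its working part together with the external components matched to the jobs owned there. These regions are disjoint. Call $v$ exceptional, as well as the at most two children whose regions receive the inherited job or the apex.

In every other region, the solution induces an assignment of no greater cost in the working part. By the choice of $v$, all required ports are covered, except possibly $L'$ at the top. By (S), the region costs at least its canonical cost. By stability, it costs more if its top port $w$ is matched to a group vertex.

Reset these regions to canonical, and remove all groups for $(\sigma,y)$ from $Z$. Repair the exceptional nodes at cost at most $3h$. The vertices of one removed group at port $w$ were unmatched or matched to distinct nodes. So we save at least $g-3>3h$, a contradiction.

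Hence no group meets $Z$, and every copy of $\tau$ covers $T_\tau$. By Lemma 10, the non-apex jobs matched to a node lie in its bag, and the jobs matched to an external component form a batch. So the solution induces an assignment of no greater cost in a blow-up of the pattern. Criticality shows that the total cost is at least $\theta$.

Finally, suppose $(c,i)\notin\mathcal D$. In match mode, the apex is not adjacent to the root. In cover mode, $Z$ contains the apex or the root's port $b$. In both modes we obtain an evasive assignment, so the cost exceeds $\theta$. ∎

*Proof of Theorem 1.* Computability is Lemma 4. For finite $\ell$, the lower bound follows from Lemma 7, together with Lemma 8 or Proposition 11. For $\ell=\infty$, it is the lower bound of [HK].

For the upper bound, first apply the kernel of [HK], moving the at most $s$ pendant vertices it creates into $X$. This suffices if $\ell=1$. If $1<\ell<\infty$, apply Proposition 6 exhaustively for all $H$, $x$ and $b$. This leaves $O(s^{d+1/\ell})$ edges between $X$ and the components, and there are $O(s^d)$ other edges. If $\ell=\infty$, use Proposition 6 with any integer larger than $1/\varepsilon$. ∎

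## 8. All values occur

We first show that tame graphs realize arbitrary cost functions.

**Lemma 12.** Let $|A|\ge3$. Let $\varphi:2^A\to\mathbb Z$ satisfy $\varphi(\emptyset)=0$, $\varphi(\{p\})=1$, and $0\le\varphi(B\cup\{p\})-\varphi(B)\le1$ for all $B$ and $p$. There is a tame graph $H$ with $W=V(H)\setminus A$, $U=\emptyset$, and $f_T(B)=\varphi(B)$ for all $T,B\subseteq A$.

*Proof.* Put $\mathrm{sav}(B)=|B|-\varphi(B)$, a monotone function. Take a switch $K_{n,n}$ for each of the variables $z$ and $v_p$ ($p\in A$). To *attach* a vertex to a clause means to join it to the entire sides of the clause's literals. For $I\subseteq A$, let $C_I$ be the clause on all the $v_p$ that is false exactly when $I$ indexes the true ones. Attach:

- a triangle and $|A|-\mathrm{sav}(I)$ single vertices to each $C_I$;
- $\mathrm{sav}(I)$ single vertices to each $C_I\vee\neg z$;
- each port $p\in A$ to $\neg v_p\vee z$.

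Let $n$ exceed the number of attached vertices. Put $\beta=(|A|+1)n+|A|+2$.

Fix $B\subseteq A$, required to lie in $Z$ unmatched. For a truth assignment $(I,z)$, put the true sides and all attached vertices in $Z$. Match the satisfied attached vertices outside $B$ into true sides, and match one edge of the unsatisfied triangle. The number of parts is
$$\beta+|B|\quad\text{if $z$ is true},\qquad \beta-\mathrm{sav}(I)+|I\cup B|\quad\text{if $z$ is false}.\tag{6}$$
Both values are at least $\beta+\varphi(B)$. Equality holds for $I=B$ and $z$ false.

Conversely, take any solution with $B\subseteq Z$ unmatched. Declare true a side contained in $Z$ for each switch, making $z$ true if possible.

Suppose first that some $v_p$-switch is not contained in $Z$. Then all vertices attached to the false clause $C_I$ or to $C_I\vee\neg z$ lie in $Z$. If $z$ is false, then also $A\subseteq Z$. Counting the parts that meet true sides, unsatisfied attached vertices or $B$ gives at least (6).

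Suppose instead that all $v_p$-switches lie in $Z$. Together with the triangles, they contain at least $2|A|n+2^{|A|+1}$ vertices of $Z$. None of these is adjacent to the true side of $z$. So there are at least $(|A|+1)n+2^{|A|}\ge\beta+|A|$ parts.

Thus $\mathrm{eds}(H)=\beta$ and $f_T(B)=\varphi(B)$.

For $B=\emptyset$, all truth assignments with $z$ true are optimal, and so is $(\emptyset,\text{false})$. Every vertex outside $A$ lies on a true side, or is unsatisfied, in one of them. It can then be left unmatched in the solution above. So $f_A(\{v\})=0$ for all $v\notin A$, while no port of $A$ is extendable. It follows that $W=V(H)\setminus A$, $N(W)=A$ and $U=\emptyset$, and that $H$ is tame. ∎

*Proof of Theorem 2.* Let $d\ge3$, and first let $\ell$ be finite. Let $A$ be the disjoint union of the following layers, each with designated subsets called *tokens*.

- Layer $0$ has $2d$ ports. All its $d$-subsets are tokens.
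- Layer $i$, for $1\le i<\ell$, consists of two disjoint tokens of size $d-1$.
- Layer $\ell$ is a single token $Q$ of size $d$.

A family of disjoint tokens is *feasible* unless, for some $i$, it contains two tokens of layer $i-1$ and a token of layer $i$. Let $\mathrm{sav}(B)$ be the largest size of a feasible family inside $B$. Apply Lemma 12 to $\varphi(B)=|B|-\mathrm{sav}(B)$.

A set that is minimal for its value of $\mathrm{sav}$ is the union of a feasible family, and its cost is the sum of the token costs. So the strongly beneficial sets are exactly the tokens, and the largest has size $d$. Below, a set of jobs with distinct ports is also called a token if its port set is one.

*There is a critical pattern of height $\ell$.* Use match mode with $b\in Q$ and all sets $T_\tau$ empty. The root owns $Q\setminus\{b\}$, and this piece has a child. A node at depth $j\ge1$ owns all of layer $\ell-j$. If $j<\ell$, each of its two tokens has a child. All other pieces are open.

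No batch contains a token. A token on a node consists of jobs of one owner, counting the apex as the root's. The canonical assignment realizes the largest possible number of tokens for each owner. So it is optimal, and every optimal assignment must do the same.

In an optimal evasive assignment, $Q$ therefore moves to a child of the root. By feasibility, that child must pass one of its own tokens to a child, and so on. At depth $\ell$, a token of layer $0$ would have to move, but no other bag contains one made of these jobs. Hence the pattern is critical.

*No pattern of height less than $\ell$ is critical.* Start from the canonical assignment in the pattern itself. Put all jobs with ports in $W$ into singleton batches, at cost $0$. Node costs now do not depend on $T_\tau$, which settles cover mode.

In match mode, keep a largest feasible family of tokens on each node, and leave its other jobs alone. The cost does not change. If the apex is in no token, the assignment is evasive. If its token has size $d-1$, move that token into a batch.

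Otherwise, lift the apex's token off the root and carry it downwards. We maintain that the non-apex jobs of the carried token form a piece of the current node. If the piece is open, put the token into a batch and stop. If not, proceed to the child that inherits it, as follows.

Suppose the token is in layer $0$. If the child has no token of layer $0$, put it there and stop. Otherwise, exchange one carried non-apex job for a layer-$0$ job on the child. Use two jobs with the same port if possible. If there are none, choose a job on the child whose port is not $b$. Ports remain distinct, and the new carried token gives a piece of the child. This process ends because the tree is finite.

Suppose instead that we start with $Q$. We also maintain that a carried token of layer $i\ge1$ is at depth at least $\ell-i$. If its piece has a child, the height bound implies $i\ge2$. Use the first applicable rule.

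- If the child has a token with the same ports, exchange two non-apex jobs with the same port and continue.
- If the child has the other token of layer $i$, put the carried token down and pick up that one.
- If the child has two tokens of layer $i-1$, put the carried token down and pick up one of those.
- Otherwise, put the carried token down and stop.

Each rule preserves feasibility, the number of tokens and both invariants. We end with an evasive assignment that costs no more than the canonical one. Thus $\ell(\{H\})=\ell$.

For $\ell=\infty$, let $A=Q$ be a single token of size $d$. Only the first and last rules are then needed, and they require no height bound. So no pattern is critical. ∎
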